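\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\veps}{\varepsilon}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\TT{\mathbb T}
\def\LL{\mathfrak L}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{THMA}{Theorem (Bayart)}

\title{Two existence problems in linear dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a separable quasi-Banach space which supports a frequently hypercyclic operator and no chaotic operator, and another one which supports a chaotic operator and no frequently hypercyclic operator. The constant in the triangle inequality for $N$ vectors can be made to grow arbitrarily slowly with $N$. Both spaces come from a construction which realizes every separable unital Banach algebra as the algebra of all operators on such a space.
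\end{abstract}

\maketitle

\section{Introduction}

Linear dynamics studies the orbits of a continuous linear operator on a separable $F$-space, that is, a complete metrizable topological vector space; see \cite{BM,GEP}. An operator with a dense orbit is called {\bf hypercyclic}. Two stronger properties are central in the theory. A hypercyclic operator is {\bf chaotic} if its periodic points are dense. An operator $T$ is {\bf frequently hypercyclic} \cite{BG06} if there is a vector $x$ such that $\{n\geq 0:T^nx\in U\}$ has positive lower density for every nonempty open set $U$. With upper density in place of lower density, one obtains the weaker notion of a {\bf $\mathcal U$-frequently hypercyclic} operator.

For a given operator, neither chaos nor frequent hypercyclicity implies the other. Bayart and Grivaux \cite{BG07} found a frequently hypercyclic weighted shift on $c_0$ which is not chaotic, and there are now frequently hypercyclic Hilbert space operators without eigenvalues (see \cite{Zh}, where such an example is credited to Steenbeck). In the other direction, Menet \cite{Me} found chaotic operators which are not $\mathcal U$-frequently hypercyclic. All these examples, however, act on spaces which also carry operators with both properties. We ask whether the two notions can be told apart by the \emph{spaces} which support them. Scalars are complex throughout.

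\subsection{Spaces supporting frequently hypercyclic or chaotic operators}
The classical results on this question treat the two notions alike. A hereditarily indecomposable Banach space supports no chaotic operator \cite{BMP} and no frequently hypercyclic operator \cite{Sh}. A separable Banach space with an infinite unconditional Schauder decomposition supports an operator with both properties \cite{DFGP}. A difference does appear if only weighted shifts are allowed, as was shown in \cite{Bay} in answer to a question from \cite{CGM}.

\begin{THMA}
On a suitable K\"othe sequence space, some weighted shift is frequently hypercyclic although none is chaotic.
\end{THMA}

The restriction to shifts is essential there: by \cite{DFGP}, that space carries other operators which are chaotic. We obtain a separation for \emph{all} operators, and in both directions.

Our examples are quasi-Banach spaces, that is, locally bounded $F$-spaces. Fix once and for all a nondecreasing sequence $\gamma=(\gamma_N)_{N\geq2}$ with $\gamma_2>1$ and $\gamma_N\to+\infty$. We call a quasi-normed space {\bf $\gamma$-convex} if
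\[ \|x_1+\cdots+x_N\|\leq\gamma_N\big(\|x_1\|+\cdots+\|x_N\|\big)\quad\text{for all }N\geq2\text{ and all }x_1,\dots,x_N. \]
The growth of $\gamma$ may be as slow as we like. If $\gamma$ were bounded, the space would be normable.

\begin{theorem}\label{thm:fhc}
There is a separable $\gamma$-convex quasi-Banach space which supports a frequently hypercyclic operator and on which every nonzero operator is injective. No hypercyclic operator on this space has a nonzero periodic point; in particular, none is chaotic.
\end{theorem}

\begin{theorem}\label{thm:chaos}
There is a separable $\gamma$-convex quasi-Banach space which supports a chaotic operator but no $\mathcal U$-frequently hypercyclic operator, hence no frequently hypercyclic operator.
\end{theorem}

The two existence problems are therefore independent for $F$-spaces, and they remain independent arbitrarily close to the class of Banach spaces. Our spaces are not locally convex, and we do not settle the corresponding questions for Banach or Fr\'echet spaces. In particular, we leave open whether a Banach space with a frequently hypercyclic operator must have a chaotic one.

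\subsection{Spaces with a prescribed algebra of operators}
To prove these theorems we need to know every operator on the space. Kalton and Roberts \cite{KR} constructed \emph{rigid} quasi-Banach spaces, whose only operators are the scalar multiples of the identity. Such spaces support no hypercyclic operator. We show that the scalars can be replaced by an arbitrary separable Banach algebra.

\begin{theorem}\label{thm:alg}
Every separable unital Banach algebra is isomorphic to the algebra $\LL(X)$ of all operators on some separable $\gamma$-convex quasi-Banach space $X$.
\end{theorem}

This is an analytic counterpart of Corner's theorem on endomorphism rings \cite{Co}. The idea of cutting out an algebra by means of distinguished subspaces is classical in algebra, see \cite{Br}. Section 2 contains the construction, in a form explicit enough to follow orbits. Theorems \ref{thm:fhc} and \ref{thm:chaos} are proved in Sections 3 and 4.

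We use two standard facts. By the Aoki--Rolewicz theorem \cite{KPR}, every quasi-norm is equivalent to a $p$-norm for some $p\in(0,1]$, meaning that $\|x+y\|^p\leq\|x\|^p+\|y\|^p$. Also, if $\Pi S=S'\Pi$ for an operator $\Pi$ with dense range, then each of the four dynamical properties defined above passes from $S$ to $S'$.

\section{Spaces with a prescribed algebra of operators}

We start with a rigid space. It is built from the following function, which comes from the work of Ribe \cite{Ri} and of Kalton and Peck \cite{KP}. For $x\in\CC^M$, write $|x|_1=\sum_i|x(i)|$ and
\[ \Omega(x)=\sum_{x(i)\neq0}x(i)\log\frac{|x|_1}{|x(i)|}. \]
The function $\Omega$ is continuous, and $\Omega(\lambda x)=\lambda\Omega(x)$ for all $\lambda\in\CC$.

\begin{lemma}\label{lem:omega}
For all $x_1,\dots,x_N\in\CC^M$,
\[ \Big|\sum_j\Omega(x_j)-\Omega\Big(\sum_jx_j\Big)\Big|\leq\min(N+1,2\log M)\sum_j|x_j|_1. \]
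\end{lemma}
\begin{proof}
The entropy inequality gives $|\Omega(x)|\leq|x|_1\log M$, whence the second bound. For the first one, assume that $\sum_j|x_j|_1=1$ and write
\[ \Omega(x)=\Big(\sum_ix(i)\Big)\log|x|_1-\sum_i\psi(x(i)),\qquad \psi(a)=a\log|a|. \]
For each of the $N+1$ vectors involved, the first term has modulus at most $1/e$. The expression $\sum_j\psi(a_j)-\psi(\sum_ja_j)$ is homogeneous in $(a_j)$ and has modulus at most $(N+1)/e$ when $\sum_j|a_j|=1$. Summing over the coordinates, we get the bound $2(N+1)/e\leq N+1$.
\end{proof}

The next lemma follows the plan of \cite{KR}: a nonconvex piece is attached to each vector of a dense sequence, and different pieces live at very different scales. We give a full proof because we need $\gamma$-convexity and operators with values in a quotient.

\begin{lemma}\label{lem:rigid}
There are an infinite-dimensional separable $\gamma$-convex quasi-Banach space $R$ and a four-dimensional subspace $F\subset R$ such that every operator from $R$ to $G=R/F$ is a scalar multiple of the quotient map $q$. In particular, $R^*=\{0\}$.
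\end{lemma}
\begin{proof}
Fix $\eta_n>0$ with $\prod_{n\geq0}(1+\eta_n)\leq\min(2,\sqrt{\gamma_2})$. We construct finite-dimensional spaces $V_0\subset V_1\subset\cdots$ with continuous quasi-norms, the inclusions being isometric, and unit vectors $v_n\in V_n$. Let $V_0=F=(\CC^4,|\cdot|_1)$. By the usual bookkeeping we arrange that, for every $k$, each element of some countable dense subset of the unit sphere of $V_k$ equals $v_n$ for infinitely many $n$.

Suppose that $V_n$ and $v_n$ are given. The quasi-norm of $V_n$ is equivalent to a norm, so there is $c_n\geq2$ such that $\|\sum y_j\|\leq c_n\sum\|y_j\|$ for every finite family in $V_n$. There is also $b_n>0$ such that
\begin{equation}\label{eq:b}
\|y+av_n\|\leq(1+\eta_n)\|y\|+b_n|a|\qquad(y\in V_n,\ a\in\CC).
\end{equation}
Indeed, uniform continuity near the unit sphere gives $\delta>0$ such that $\|y+av_n\|\leq(1+\eta_n)\|y\|$ when $|a|\leq\delta\|y\|$. In the other case, $\|y+av_n\|\leq c_n(1+1/\delta)|a|$.

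Put $t_n=(n+1)c_n$. Choose $M_n$ so large that $\theta_n=t_n/\log M_n$ satisfies
\begin{align}
1+b_n\theta_n\min(N+1,2\log M_n)&\leq\sqrt{\gamma_N}&&\text{for all }N\geq2,\label{eq:M1}\\
b_n\theta_n(M_k+1)&\leq1&&\text{for all }k<n.\label{eq:M2}
\end{align}
This is possible because \eqref{eq:M1} is automatic when $\sqrt{\gamma_N}\geq1+2b_nt_n$, and the finitely many remaining conditions hold once $\theta_n$ is small.

Let $V_{n+1}=V_n\oplus\CC^{M_n}$. Each of its elements can be written uniquely as $[y,x]=(y+\theta_n\Omega(x)v_n,x)$, and we set
\[ \|[y,x]\|=\|y\|+|x|_1. \]
This function is continuous, homogeneous and positive off the origin, hence a quasi-norm. By Lemma \ref{lem:omega},
\begin{equation}\label{eq:sum}
\begin{gathered}
\sum_{j=1}^N[y_j,x_j]=\Big[\sum_jy_j+av_n,\sum_jx_j\Big],\\
\text{where }|a|\leq\theta_n\min(N+1,2\log M_n)\sum_j|x_j|_1.
\end{gathered}
\end{equation}
If the triangle inequality for $N$ vectors holds in $V_n$ with constant $\kappa$, then by \eqref{eq:b}, \eqref{eq:M1} and \eqref{eq:sum} it holds in $V_{n+1}$ with constant $\max((1+\eta_n)\kappa,\sqrt{\gamma_N})$. Hence $V=\bigcup_nV_n$ is $\gamma$-convex. Let $R$ be its completion, where $\|z\|$ is the infimum of $\limsup\|z_k\|$ over all sequences in $V$ tending to $z$. Then $R$ is $\gamma$-convex. On $V$, the new quasi-norm lies between $\gamma_2^{-1}$ times the old one and the old one.

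We claim that, for every $n$ and all $z_1,\dots,z_{M_n}\in R$,
\begin{equation}\label{eq:line}
\dist\Big(\sum_iz_i,\CC v_n\Big)\leq2\gamma_2c_n\sum_i\|z_i\|.
\end{equation}
Work first with the old quasi-norm. By \eqref{eq:sum}, this inequality holds in $V_{n+1}$ with the constant $c_n$. Suppose that it holds in $V_k$, where $k>n$, with a constant $\kappa\geq2$. For $z_i=[y_i,x_i]\in V_{k+1}$, we deduce from \eqref{eq:b}, \eqref{eq:M2} and \eqref{eq:sum} at step $k$ that
\[ \dist\Big(\sum_iz_i,\CC v_n\Big)\leq(1+\eta_k)\kappa\sum_i\|y_i\|+2\sum_i|x_i|_1\leq(1+\eta_k)\kappa\sum_i\|z_i\|. \]
So the inequality holds in $V$ with the constant $2c_n$, and \eqref{eq:line} follows by approximation.

Now let $S:R\to G$ satisfy $\|S\|<1$. Let $(e_i)$ be the canonical basis of $\CC^{M_n}$ and let $\bar e$ be its mean. The vectors $u_i=[0,e_i]$ and $w=[0,\bar e]$ of $V_{n+1}$ lie in the unit ball of $R$. Since $\Omega(e_i)=0$ and $\Omega(\bar e)=\log M_n$, we have
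\[ t_nv_n=w-\frac1{M_n}\sum_iu_i. \]
Lift each $Su_i$ to a vector of the unit ball of $R$ and apply \eqref{eq:line}. This gives
\[ \dist(Sv_n,\CC qv_n)\leq\frac{\gamma_2(1+2\gamma_2c_n)}{t_n}\xrightarrow{n\to+\infty}0. \]
By the choice of $(v_n)$, we have $Sv\in\CC qv$ for a dense set of vectors $v$. By continuity, $Sv=c(v)qv$ for some scalar $c(v)$ whenever $v\notin F$. Considering $v+v'$, we see that $c(v)=c(v')$ if $qv$ and $qv'$ are linearly independent. Since $\dim G\geq2$, the function $c$ is constant on $R\setminus F$, and $S=cq$.

Finally, a nonzero functional on $R$ would give a rank one operator from $R$ to $G$, which is not a multiple of $q$.
\end{proof}

We keep $R$, $F$, $G$ and $q$ fixed for the rest of the paper. Let $E$ be a separable Banach space and $Z$ a separable quasi-Banach space. We identify $x\otimes z$ with the operator $\varphi\mapsto\varphi(x)z$ from $E^*$ to $Z$, and we denote by $E[Z]$ the closure of $E\otimes Z$ in $\LL(E^*,Z)$. This is a separable quasi-Banach space, it is $\gamma$-convex if $Z$ is, and $\|x\otimes z\|=\|x\|\|z\|$. Each $A\in\LL(E)$ induces an operator $A_Z$ on $E[Z]$, given by
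\[ A_Zu=u\circ A^*. \]
It satisfies $A_Z(x\otimes z)=Ax\otimes z$ and $\|A_Z\|\leq\|A\|$.

Every $u\in E[Z]$ is weak$^*$-continuous on the unit ball of $E^*$, being a uniform limit of such maps. By the Krein--\v Smulian theorem, $\ker u$ is weak$^*$-closed. This has two consequences:
\begin{enumerate}[(P1)]
\item if the range of $u$ lies in a finite-dimensional space $V$, then $u\in E\otimes V$;
\item if $A$ is injective, so that $A^*$ has weak$^*$-dense range, then $A_Z$ is injective.
\end{enumerate}

Let $S_1,S_2,S_3\in\LL(E)$ and let $(a_0,a_1,a_2,a_3)$ be a basis of $F$. The subspace $E\otimes F$ of $E[R]$ is isomorphic to $E^4$, so that
\[ K=\Big\{\sum_{j=0}^3x_j\otimes a_j:\ x_0+S_1x_1+S_2x_2+S_3x_3=0\Big\} \]
is closed in $E[R]$. We define
\[ X(E;S_1,S_2,S_3)=E[R]/K. \]
This is a separable $\gamma$-convex quasi-Banach space. We write $\pi$ for the quotient map onto it. The formula $Q\pi u=q\circ u$ defines an operator $Q$ from this space to $E[G]$, with dense range and $\|Q\|\leq1$. By (P1), $\ker Q=\pi(E\otimes F)$. Consequently
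\begin{equation}\label{eq:kerQ}
x\mapsto\pi(x\otimes a_0)\text{ is an isomorphism from }E\text{ onto }\ker Q.
\end{equation}
If $A\in\LL(E)$ commutes with $S_1,S_2,S_3$, then $A_RK\subset K$. Hence $A_R$ induces an operator $\widehat A$ on the quotient, and
\begin{equation}\label{eq:inter}
\widehat A\pi=\pi A_R,\qquad Q\widehat A=A_GQ.
\end{equation}
The main point is that there are no other operators.

\begin{lemma}\label{lem:real}
Let $X=X(E;S_1,S_2,S_3)$. The map $A\mapsto\widehat A$ is an isometric algebra isomorphism from the commutant of $\{S_1,S_2,S_3\}$ onto $\LL(X)$.
\end{lemma}
\begin{proof}
The map is a homomorphism and $\|\widehat A\|\leq\|A\|$. Let $S\in\LL(X)$ and $x\in E$. For $\varphi\in E^*$, the map $r\mapsto\big(QS\pi(x\otimes r)\big)(\varphi)$ is an operator from $R$ to $G$. By Lemma \ref{lem:rigid} it equals $c_x(\varphi)q$ for some scalar $c_x(\varphi)$. Applying (P1) to $QS\pi(x\otimes r)$ for one vector $r\notin F$, we see that $c_x$ is the evaluation at a vector $Ax\in E$. Thus
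\[ QS\pi(x\otimes r)=Ax\otimes qr\qquad(x\in E,\ r\in R). \]
This identity determines $A$ and shows that it is linear. It also gives $\|Ax\|\|qr\|\leq\|S\|\|x\|\|r\|$ for all $r$, whence $\|A\|\leq\|S\|$.

For fixed $x$, the operator $r\mapsto S\pi(x\otimes r)-\pi(Ax\otimes r)$ takes its values in $\ker Q$. By \eqref{eq:kerQ} this space is isomorphic to a Banach space. Since $R^*=\{0\}$, the operator vanishes. By density, $S\pi=\pi A_R$, and so $A_RK\subset K$. Applying this inclusion to $S_jx\otimes a_0-x\otimes a_j\in K$ gives $AS_jx=S_jAx$. Hence $A$ belongs to the commutant and $S=\widehat A$.
\end{proof}

Countably many commutation relations can be reduced to three. For $A\in\LL(E)$, write $A^{(\infty)}=A\oplus A\oplus\cdots$, acting on $c_0(E)$.

\begin{lemma}\label{lem:three}
Let $\mathcal S\subset\LL(E)$ be countable. There are three operators on $c_0(E)$ whose commutant consists exactly of the operators $A^{(\infty)}$ with $A$ in the commutant of $\mathcal S$.
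\end{lemma}
\begin{proof}
We may assume that the elements of $\mathcal S$ have norm at most $1$. Take the backward shift, the forward shift, and a diagonal operator whose entries run through $\mathcal S$. An operator commuting with the backward shift preserves its kernel, which is the first copy of $E$. Let $A$ be its restriction to this copy. If the operator also commutes with the forward shift, it equals $A^{(\infty)}$. Finally, $A^{(\infty)}$ commutes with the diagonal operator if and only if $A$ commutes with $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $E$ be the algebra itself, and let $\mathcal S$ consist of the right multiplications by the terms of a dense sequence. The commutant of $\mathcal S$ is the algebra of left multiplications. It remains to apply Lemmas \ref{lem:three} and \ref{lem:real}.
\end{proof}

\section{Frequent hypercyclicity without chaos}

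As in \cite{BG07,Bay}, we use a shift whose weight comes back to $1$ along a sparse set of integers. Let
\[ H=\Big\{\frac{4^j-1}3:\ j\geq0\Big\},\qquad h(n)=\dist(|n|,H),\qquad\omega_n=2^{-h(n)}\quad(n\in\ZZ). \]
In this section $E$ is the space of sequences $(x_n)_{n\in\ZZ}$ such that $\omega_nx_n\to0$ as $|n|\to+\infty$, normed by $\sup_n\omega_n|x_n|$. We denote by $T$ the shift $(Tx)_n=x_{n+1}$. Since $\omega_{n+j}\leq2^{|j|}\omega_n$, it is bounded and invertible.

We need two lemmas. The first one concerns the commutant of $T$.

\begin{lemma}\label{lem:inj}
Every nonzero operator on $E$ which commutes with $T$ is injective.
\end{lemma}
\begin{proof}
The operator $T$ has no eigenvalue. Indeed, an eigenvector would be a multiple of $(\lambda^n)_{n\in\ZZ}$, and this sequence is not in $E$ because $\omega_n=1$ on $H\cup(-H)$.

Let $A\neq0$ commute with $T$. Write $(Ax)_0=\sum_sf_sx_s$. Then $(Ax)_n=\sum_sf_sx_{n+s}$ for all $n$, so that $|f_s|\omega_n/\omega_{n+s}\leq\|A\|$. Taking $n\in H$ large, we get $|f_s|\leq2^{-|s|}\|A\|$. Hence $f(z)=\sum_sf_sz^s$ is holomorphic, and not identically zero, on the annulus $1/2<|z|<2$.

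Consecutive elements of $H$ have the form $a$ and $4a+1$, so $h(n)\leq(3|n|+1)/4$. Thus $E$ is contained in the Banach space $\widetilde E$ of sequences with $\sup_n2^{-3|n|/4}|x_n|<+\infty$. The shift $\widetilde T$ on $\widetilde E$ has its spectrum in the annulus $2^{-3/4}\leq|z|\leq2^{3/4}$, and $A$ is the restriction of $f(\widetilde T)$ to $E$. Write $f=gP$, where $P$ is a nonzero polynomial and $g$ has no zero on this closed annulus. Then $g(\widetilde T)$ is invertible, so $Ax=0$ implies $P(T)x=0$. As $T$ has no eigenvalue, $x=0$.
\end{proof}

The second lemma provides sets of positive lower density whose differences stay far from $H$. Sets of this kind appear in \cite{BG07,BR,BoGE}.

\begin{lemma}\label{lem:sets}
Let $(k_r)_{r\geq1}$ be a sequence of positive integers. There are pairwise disjoint sets $D_r\subset\NN$ of positive lower density such that
\begin{enumerate}[(a)]
\item $\omega_n\leq5\cdot4^{-k_r}$ for $n\in D_r$, and $\omega_n\to0$ along $D_r$;
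\item $\omega_{n-m}\leq5\cdot4^{-\max(k_r,k_s)}$ whenever $m\in D_r$, $n\in D_s$ and $n\neq m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $I_u=[16^u,\frac98\,16^u]$. Let $D_r$ be the set of multiples of $4^{k_r}$ which belong to $I_u$ for some $u\geq k_r$ with $u\equiv2^{r-1}\pmod{2^r}$. These sets are pairwise disjoint. They have positive lower density because, for each $r$, the admissible values of $u$ have bounded gaps.

We use the inequality $\omega_n\leq1/(1+h(n))$. The numbers $(16^u-1)/3$ and $(4\cdot16^u-1)/3$ are consecutive in $H$. Therefore
\begin{equation}\label{eq:far}
\omega_n\leq5\cdot16^{-u}\quad\text{whenever}\quad\tfrac{119}{128}\,16^u\leq|n|\leq\tfrac98\,16^u.
\end{equation}
This proves (a). If $m$ and $n$ lie in different intervals and $u$ is the larger of the two indices, then \eqref{eq:far} applies to $n-m$. Since $u\geq\max(k_r,k_s)$, we obtain (b) in this case.

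If $m$ and $n$ lie in the same interval, then $r=s$ and $|n-m|=4^kl$ with $k=k_r$ and $l\geq1$. For every $j\geq0$ we have $|3\cdot4^kl-4^j|\geq4^k$. This is clear if $j<k$, and for $j\geq k$ the number is a nonzero multiple of $4^k$. Hence $1+h(n-m)\geq4^k/3$, which gives (b) again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fhc}]
Let $X=X(E;T,T,T)$. By Lemmas \ref{lem:real} and \ref{lem:inj}, a nonzero operator on $X$ has the form $\widehat A$ with $A$ injective. Suppose that $\widehat Az=0$. By \eqref{eq:inter} and (P2), $Qz=0$. By \eqref{eq:kerQ}, $z=\pi(x\otimes a_0)$ for some $x\in E$, and $Ax=0$. Hence $z=0$, and every nonzero operator on $X$ is injective.

In particular, if $S\in\LL(X)$ has a nonzero point of period $N$, then $S^N=I$, and $S$ is not hypercyclic.

It remains to show that $\widehat T$ is frequently hypercyclic. By \eqref{eq:inter}, it is enough to prove this for $T_R$. We equip $E[R]$ with an equivalent $p$-norm. Let $(e_j)$ be the canonical basis of $E$, and let $y=\sum_je_j\otimes z_j$ be a finite sum. If $D\subset\ZZ$ is a set along which $\omega_n$ tends to $0$, put
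\[ y[D]=\sum_j\Big(\sum_{n\in D}e_{j+n}\Big)\otimes z_j. \]
Then $T_R^m(y[D])=y[D-m]$, and there is a constant $C(y)$, independent of $D$, such that
\[ \|y[D]\|\leq C(y)\sup_{n\in D}\omega_n. \]

Let $(y_r)_{r\geq1}$ be a dense sequence of such finite sums. Choose an increasing sequence $(k_r)$ with $C(y_r)\leq2^{k_r-r}$, and let $(D_r)$ be given by Lemma \ref{lem:sets}. By (a), the series $x=\sum_sy_s[D_s]$ converges. For $m\in D_r$ we have
\[ T_R^mx-y_r=\sum_sy_s\big[(D_s-m)\setminus\{0\}\big]. \]
By (b), the term of index $s$ has quasi-norm at most $5\cdot2^{-s}2^{-k_r}$. Therefore
\[ \sup_{m\in D_r}\|T_R^mx-y_r\|^p\leq5^p2^{-pk_r}\sum_s2^{-ps}\xrightarrow{r\to+\infty}0. \]
Every ball contains $y_r$ for infinitely many $r$. So every nonempty open set contains $\{T_R^mx:m\in D_r\}$ for some $r$, and $x$ is frequently hypercyclic.
\end{proof}

\section{Chaos without frequent hypercyclicity}

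This time we apply the construction to the direct sum of three chaotic operators $T_1,T_2,T_3$, each with its own role. The operator $T_1$ forces every operator on the resulting space to be a holomorphic function $f$ of a single operator. The operator $T_2$ forces $|f|=1$ on the unit circle $\TT$ as soon as there is a dense orbit. The operator $T_3$ rules out $\mathcal U$-frequent hypercyclicity for all the remaining functions $f$.

Let $T_1$ and $T_2$ be the shifts $(x_n)\mapsto(x_{n+1})$ on
\[ E_1=\big\{(x_n)_{n\geq0}:\ 3^{-n}x_n\to0\big\},\qquad E_2=\Big\{(x_n)_{n\in\ZZ}:\ \frac{x_n}{1+|n|}\to0\Big\}, \]
with the corresponding weighted supremum norms. Both operators are topologically mixing, and the periodic sequences are dense in both spaces. We have $\|T_1\|=3$ and $\|T_2\|=2$. Let $W$ be the Banach algebra of power series $f=\sum_{s\geq0}f_sz^s$ such that $\|f\|_W=\sum_s|f_s|3^s<+\infty$.

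\begin{lemma}\label{lem:inner}
Let $f\in W$. If $f(T_2)_G$ is hypercyclic on $E_2[G]$, then $|f|=1$ on $\TT$.
\end{lemma}
\begin{proof}
Identify $\varphi\in E_2^*$ with the function $\sum_n\varphi_nz^n$ on $\TT$. Then $f(T_2)^*$ is the multiplication by $f$, and $C^2(\TT)$ embeds continuously in $E_2^*$. Put $S=f(T_2)_G$. If the conclusion fails, there is a nonzero smooth function $\varphi$ supported by a closed arc on which either $|f|<1$ or $|f|>1$. Note that $u\mapsto u(\varphi)$ maps $E_2[G]$ continuously onto $G$.

In the first case $f^t\varphi\to0$ in $E_2^*$ as $t\to+\infty$. Thus $(S^tu)(\varphi)\to0$ for every $u$, and no orbit is dense.

In the second case $f^{-t}\varphi\to0$, and $u(\varphi)=(S^tu)(f^{-t}\varphi)$. A dense orbit visits the unit ball infinitely often, so $u(\varphi)=0$ for every hypercyclic vector $u$. This is impossible, because the hypercyclic vectors are dense.
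\end{proof}

The operator $T_3$ is a variant of Menet's operator \cite{Me}; see also the operators of C-type in \cite{GMM}. We choose its parameters so that we can treat functions of $T_3$ and vectors with values in $G$.

The index set is a disjoint union of blocks $\{n\}\times\ZZ/L_n\ZZ$, $n\geq0$, where $L_n=d_n^2$ and the integers $d_n$ are chosen below. Let $\delta_n(j)$ be the distance from $j$ to $\{0,L_n/2\}$ in $\ZZ/L_n\ZZ$, and put
\[ \omega_{n,j}=2^{-\max(d_n-\delta_n(j),0)}. \]
We call the index $(n,j)$ \emph{light} if $\delta_n(j)<d_n$; all other indices have weight $1$. Let $E_3$ be the $c_0$-space with norm $\sup\omega_{n,j}|x_{n,j}|$. Denote its canonical basis by $(e_{n,j})$ and the coordinate functionals by $(e_{n,j}^*)$.

Let $y_0=0$ and, for $n\geq1$, let $y_n$ be a vector supported by the blocks $0,\dots,n-1$. By bookkeeping, we arrange that every finitely supported vector with coordinates in $\mathbb Q+i\mathbb Q$ equals $y_n$ for infinitely many $n$. With $\veps_n=2^{-d_n/2}$, define
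\[ T_3e_{n,j}=e_{n,j+1}+\begin{cases}\veps_ny_n&\text{if }j=L_n/4-1,\\-\veps_ny_n&\text{if }j=3L_n/4-1,\\0&\text{otherwise.}\end{cases} \]

Take $d_0=32$. Suppose that the blocks $0,\dots,n-1$ have been defined and that $T_3^{L_{n-1}}=I$ on their span. The orbit of $y_n$ is then finite. We can therefore choose a multiple $d_n$ of $4L_{n-1}$ so large that all coordinates of all the vectors $2\veps_nT_3^sy_n$, $s\geq0$, have modulus at most
\[ \beta_n=2^{-n}L_n^{-4}. \]
For $0\leq s\leq L_n$, the vector $T_3^se_{n,j}$ is the sum of $e_{n,j+s}$ and of at most two terms $\pm\veps_nT_3^{s'}y_n$. When $s=L_n$, both terms occur, with opposite signs and with exponents differing by $L_n/2$, so they cancel. Hence $T_3^{L_n}=I$ on the span of the blocks $0,\dots,n$, and the induction continues. We record two properties.
\begin{enumerate}[(C1)]
\item For all $s\geq0$, the vector $T_3^se_{n,j}-e_{n,j+s}$ is supported by the blocks $0,\dots,n-1$, and its coordinates have modulus at most $\beta_n$.
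\item This vector is zero if $(n,j)$ is light and $s\leq L_n/8$.
\end{enumerate}
The two exceptional indices of each block have weight $1$. It follows that $T_3$ is bounded, with $\|T_3\|\leq2+\sum_{n\geq1}\beta_n<3$.

\begin{lemma}\label{lem:chaotic}
The operator $T_3$ is chaotic.
\end{lemma}
\begin{proof}
Finitely supported vectors are periodic. Let $x$ and $y$ be two of them, with coordinates in $\mathbb Q+i\mathbb Q$. For infinitely many $n$ we have $y_n=y-x$ and
\[ T_3^{L_n/2}\big(x+\veps_n^{-1}e_{n,0}\big)=y+\veps_n^{-1}e_{n,L_n/2}. \]
Both $\veps_n^{-1}e_{n,0}$ and $\veps_n^{-1}e_{n,L_n/2}$ have norm $2^{-d_n/2}$. So $T_3$ is topologically transitive, hence hypercyclic by Birkhoff's theorem.
\end{proof}

\begin{lemma}\label{lem:notfhc}
Let $f\in W$ be nonconstant, with $|f|=1$ on $\TT$. Then $f(T_3)_G$ is not $\mathcal U$-frequently hypercyclic on $E_3[G]$.
\end{lemma}
\begin{proof}
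Equip $G$ with an equivalent $p$-norm and put $S=f(T_3)$. Fix $u\in E_3[G]$ and write $u_t=u\circ(S^*)^t$ for its orbit. We show that either this orbit is not dense or the set
\[ \mathcal N=\{t\geq0:\ \|u_t\|\leq1\} \]
has density zero.

We first locate the Taylor coefficients of $f^t=\sum_sg_s(t)z^s$. They have modulus at most $1$, and
\[ \sum_{s>L_n/8}|g_s(t)|\leq3^{-L_n/8}\|f\|_W^t,\qquad\sum_{s\leq2d_n}|g_s(t)|\leq2^{2d_n+1}\Big(\max_{|z|=1/2}|f(z)|\Big)^t. \]
The maximum is smaller than $1$, and $d_n\leq L_n/32$. Hence there are $a,b>0$, depending only on $f$, such that for all $n$
\begin{align}
\sum_{s>L_n/8}|g_s(t)|&\leq2^{-d_n}\quad\text{if }t\leq aL_n,\label{eq:tail}\\
\sum_{s\leq2d_n}|g_s(t)|&\leq2^{-d_n}\quad\text{if }t\geq bd_n.\label{eq:head}
\end{align}

Next we estimate the matrix of $S^t$. Let $\Phi_n$ be the set of functionals $\sum_j\varphi_je_{n,j}^*$ with $\sum_j|\varphi_j|\leq1$, and let $\Delta_n$ be the $n$-th diagonal block of $S^*$. The matrix $\Delta_n$ is circulant with unimodular eigenvalues, so that
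\[ \Delta_n^t\Phi_n\subset L_n\Phi_n\quad\text{for all }t\in\ZZ. \]
For $\varphi\in\Phi_m$ and $t\geq0$ we can write
\[ (S^*)^t\varphi=\Delta_m^t\varphi+\sum_{n>m}\psi_n, \]
where $\psi_n$ is supported by the block $n$ and the series converges in $E_3^*$. We claim that
\begin{equation}\label{eq:psi}
\psi_n\in2^{-n}L_n^{-2}\Phi_n\ \text{ for all }t,\qquad\|\psi_n\|\leq2^{-n}\ \text{ if }t\leq aL_n.
\end{equation}
On the span of the blocks $0,\dots,n$ we have $S^t=\sum_{s<L_n}\tilde g_sT_3^s$. Here the $\tilde g_s$ are the discrete Fourier coefficients of $f^t$ on the $L_n$-th roots of unity, so $|\tilde g_s|\leq1$. By (C1), $|\psi_n(e_{n,j})|\leq L_n\beta_n$ for all $j$, which is the first assertion. If $t\leq aL_n$ and $(n,j)$ is light, then (C1), (C2) and \eqref{eq:tail} give $|\psi_n(e_{n,j})|\leq2^{-d_n}\beta_n$. Thus $\|\psi_n\|=\sum_j|\psi_n(e_{n,j})|/\omega_{n,j}\leq L_n^2\beta_n$, which gives the second assertion.

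Now set
\[ \mu_n(t)=\sup_{\varphi\in\Phi_n}\|u_t(\varphi)\|,\qquad\xi_n=L_n^{-2}\mu_n(0). \]
If $(\xi_n)$ is bounded, then \eqref{eq:psi} gives
\[ \mu_0(t)^p\leq\big(L_0\mu_0(0)\big)^p+\sum_{n\geq1}(2^{-n}\xi_n)^p\quad\text{for all }t, \]
and the orbit is not dense. We may therefore assume that $(\xi_n)$ is unbounded.

For a large integer $N$, let $n(N)$ be the largest $n$ with $aL_n<N$. Choose $m=m(N)\leq n(N)$ such that $\xi_m=\max_{n\leq n(N)}\xi_n$. Both $m$ and $\xi_m$ tend to infinity with $N$, and we assume that $\xi_m\geq\|u\|$.

Let $t\leq N$ and $\varphi_0\in\Phi_m$. Apply \eqref{eq:psi} to $\varphi=L_m^{-1}\Delta_m^{-t}\varphi_0\in\Phi_m$. We get $\|u(\psi_n)\|\leq2^{-n}\xi_m$ for all $n>m$, by the first assertion if $n\leq n(N)$ and by the second one otherwise. Since $u_t(\varphi)=L_m^{-1}u(\varphi_0)+\sum_{n>m}u(\psi_n)$, taking the supremum over $\varphi_0$ yields
\[ \mu_m(t)^p\geq(L_m\xi_m)^p-\xi_m^p\sum_{n>m}2^{-np}. \]
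Consequently, if $N$ is large enough,
\begin{equation}\label{eq:lower}
\mu_m(t)>2^{1/p}L_m\quad\text{for all }t\leq N.
\end{equation}

We deduce that no two elements of $\mathcal N\cap[0,N]$ differ by a number $\tau\in[bd_m,aL_m]$. Suppose that $t$ and $t+\tau$ were two such elements. Let $(m,j)$ be light. We have $\Delta_m^\tau e_{m,j}^*=\sum_sg_s(\tau)e_{m,j-s}^*$, and $(m,j-s)$ has weight $1$ when $2d_m<s\leq L_m/8$. By \eqref{eq:tail}, \eqref{eq:head} and \eqref{eq:psi},
\[ \|(S^*)^\tau e_{m,j}^*\|\leq L_m/8+2+\sum_{n>m}2^{-n}\leq L_m. \]
Write $\varphi\in\Phi_m$ as $\varphi'+\varphi''$, where $\varphi''$ is the part carried by the light indices. Then $\|\varphi'\|\leq1$ and $\|(S^*)^\tau\varphi''\|\leq L_m$. Since
\[ u_{t+\tau}(\varphi)=u_{t+\tau}(\varphi')+u_t\big((S^*)^\tau\varphi''\big), \]
we obtain $\mu_m(t+\tau)^p\leq1+L_m^p$. This contradicts \eqref{eq:lower}.

Finally, since $N>aL_m$, we can cover $[0,N]$ by at most $2N/(aL_m)$ intervals of length $aL_m$. Each of them contains at most $bd_m+1$ elements of $\mathcal N\cap[0,N]$. Hence
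\[ \frac{\operatorname{card}(\mathcal N\cap[0,N])}{N}\leq\frac{2(bd_m+1)}{ad_m^2}\xrightarrow{N\to+\infty}0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Put $E'=E_2\oplus E_3$, $T'=T_2\oplus T_3$, $E=E_1\oplus E'$ and $T=T_1\oplus T'$, the sums carrying the maximum norm. Let $(\varphi_i)$ be a sequence of functionals separating the points of $E'$. Since $\|T'\|<3$, the formula
\[ J_ix=\big(\varphi_i(T'^nx)\big)_{n\geq0}, \]
familiar from Rota's model \cite{Ro}, defines operators $J_i:E'\to E_1$ with $J_iT'=T_1J_i$. Let $\mathcal S\subset\LL(E)$ consist of the projection onto $E_1$, of $T_1\oplus0$, and of the operators $J_i$ extended by zero on $E_1$.

The commutant of $\mathcal S$ is $\{f(T):f\in W\}$. Indeed, each $f(T)$ commutes with $\mathcal S$. Conversely, an operator commuting with $\mathcal S$ has the form $A_1\oplus A'$, with $A_1T_1=T_1A_1$. Write $(A_1x)_0=\sum_sf_sx_s$, where $f\in W$. The commutation relation gives $A_1=f(T_1)$. Then $J_iA'=f(T_1)J_i=J_if(T')$ for all $i$, and looking at the coordinate of index $0$ gives $A'=f(T')$.

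Let $S_1,S_2,S_3$ be the operators given by Lemma \ref{lem:three}, and let
\[ X=X(c_0(E);S_1,S_2,S_3). \]
By Lemma \ref{lem:real}, the operators on $X$ are exactly the operators $\widehat A$ with $A=f(T)^{(\infty)}$, $f\in W$.

Suppose that one of them is $\mathcal U$-frequently hypercyclic. It is not a multiple of the identity, so $f$ is not constant. For $i=2,3$, compose $Q$ with the map from $c_0(E)[G]$ to $E_i[G]$ induced by a coordinate projection. The resulting operator has dense range and, by \eqref{eq:inter}, intertwines $\widehat A$ with $f(T_i)_G$. So $f(T_2)_G$ and $f(T_3)_G$ are both $\mathcal U$-frequently hypercyclic. This contradicts Lemmas \ref{lem:inner} and \ref{lem:notfhc}.

It remains to find a chaotic operator on $X$. We take $A=T^{(\infty)}$. A chaotic operator on a Banach space is weakly mixing, so that all its finite direct powers are topologically transitive. Moreover, the direct sum of a transitive operator and a mixing one is transitive (for these facts see \cite[Chapters 1 and 2]{GEP}). By Lemma \ref{lem:chaotic}, every finite direct sum of copies of $T$ is therefore chaotic.

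For $k\geq1$ and a finite-dimensional subspace $V\neq\{0\}$ of $R$, the subspace $E^k\otimes V$ of $c_0(E)[R]$ is invariant under $A_R$. The restriction of $A_R$ to it is similar to the direct sum of $k\dim V$ copies of $T$, hence chaotic. These subspaces form a directed family with dense union. It follows that $A_R$ is topologically transitive and has a dense set of periodic points. By Birkhoff's theorem it is chaotic, and by \eqref{eq:inter} so is $\widehat A$.
\end{proof}

\end{document}
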